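\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Tb}{\mathcal{T}_{\mathrm{bnd}}}
\newcommand{\Tr}{\mathcal{T}_{\mathrm{rel}}}
\newcommand{\Tg}{\mathcal{T}_{\mathrm{geo}}}
\newcommand{\Hu}{H^1_{\mathrm{ur}}}
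\newcommand{\nirr}{n_{\mathrm{irr}}}

\title{\sffamily\bfseries Selmer moments for varying Galois modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koymans and Smith showed that Tamagawa ratios control the moments of Selmer groups when the Galois module is fixed and only the local conditions move. We extend their theorem, uniformly, to modules of bounded order whose conductor may be any fixed power of the height, outside a sparse exceptional set. We also show that the doubly exponential growth of their bound is optimal.

As applications, we prove their conjecture for a class of families of abelian varieties with nonconstant torsion, and we bound the average rank of the Jacobians of the curves $y^2=f_1(x)\cdots f_s(x)$ for every factorization type other than $(2,d)$ and $(2,2,2)$.
\end{abstract}

\section{Introduction}
\subsection{Selmer groups in families of abelian varieties}
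Let $A$ be an abelian variety over $K=\Q(u_1,\dots,u_n)$ and let $M\subseteq A(\overline K)$ be a finite Galois submodule. Fix positive integers $\gamma_i$ and a nonzero $\Delta\in\Z[u_1,\dots,u_n]$ such that $A$ extends to an abelian scheme where $\Delta\neq0$. Put
\[X_H=\{b\in\Z^n:\ \Delta(b)\ne0,\ \max_i|b_i|^{\gamma_i}\le H\}.\]
Each $b\in X_H$ gives a Selmer group $\Sel M_b$, which is $\Sel_\ell A_b$ when $M=A[\ell]$. The Greenberg--Wiles formula, applied to the submodules of $M_b$, bounds its size from below by a quantity $\Tb(M_b)$ built from local data. Koymans and Smith conjecture \cite[Conjecture 2]{KS} that, for every $\kappa\ge0$ and all large $H$,
\begin{equation}\label{eq:conj}
\sum_{b\in X_H}(\#\Sel M_b)^\kappa\le C_\kappa\sum_{b\in X_H}\Tb(M_b)^\kappa,\qquad
\sum_{b\in X_H}\Big(\frac{\#\Sel M_b}{\Tb(M_b)}\Big)^\kappa\le C_\kappa\,\#X_H .
\end{equation}
They prove this, with $C_\kappa=\exp\exp(C\kappa)$, when $M$ is \emph{constant}, meaning that the Galois action factors through $G_\Q$. It is a consequence of their main theorem \cite[Theorem 2.7]{KS}, which concerns one fixed module with equidistributed local conditions and builds on work on quadratic twists \cite{HB,KPS,Smi}.

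Less is known for nonconstant $M$. The geometry of numbers gives first moments in special families \cite{BS,BG,SW,BH,Laga}, and the distribution of $3$-Selmer groups of cubic twists is known \cite{KS2}. If $M$ has constant composition factors, one can bound its Selmer group by theirs, as in \cite[Example 7.1]{KS}. That does not give the second inequality in \eqref{eq:conj}, and it can lose a power of $\log H$ in the first.

\subsection{Our results}
Our main result, Theorem \ref{thm:main}, allows the module to change with $H$. Its order is bounded, but its Galois group is arbitrary, and the product of its ramified primes may be as large as a fixed power of $H$, provided that it has no large divisor in a certain sparse set. In this generality class groups contribute to $\Sel M$, so we replace $\Tb$ by a quantity $\Tr$ that is still a lower bound:
\[\Tb(M)\le\Tr(M)\ll\#\Sel M.\]
We prove that the $\kappa$-th moment of $\#\Sel M/\Tr(M)$ is at most $\exp\exp(C\kappa)$, uniformly in the module. For a fixed module we recover \cite[Theorem 2.7]{KS}, and we show that dropping its hypothesis on moderately rare local conditions costs only a power of $\log\log H$ (Corollary \ref{cor:fixed}).

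Because of this uniformity, a geometric module need only be constant in one direction. A \emph{flow} is an action $t\mapsto\varphi_t$ of $\mathbb G_a$ on $\mathbb A^n_\Z$ such that $\varphi_t(u)_i-u_i$ has weighted degree less than $1/\gamma_i$, where $u_j$ has weight $1/\gamma_j$ and $t$ has weight $0$. Translations are examples. We call $M$ \emph{invariant} if $\varphi_t^*M\cong M$ over $K(t)$. A prime divisor of $\Delta$ in $\mathbb A^n_\Q$ is \emph{vertical} if the flow preserves it, and \emph{horizontal} otherwise. Given such a divisor and a submodule $W\subseteq M$, let $\Phi_W$ be the $|M|$-primary part of the geometric component group of the N\'eron model of $A/W$ there.

\begin{theorem}\label{thm:AV}
Suppose that $M$ is invariant under a flow and has a submodule $T$ with $T$ and $M/T$ constant. Suppose that, at each vertical divisor, $\Phi_0\to\Phi_T$ is injective and $\Phi_T\to\Phi_M$ is surjective. Then \eqref{eq:conj} holds for all $\kappa\ge0$, with $C_\kappa=\exp\exp(C(\kappa+1))$.
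\end{theorem}

Every constant $M$ is covered: take $T=0$ and a translation with no vertical divisor. In general the extension class of $M$ may be given by polynomials of any degree; see Example \ref{ex:ell}.

Selmer moments are expected to grow like $e^{C\kappa^2}$, and \cite[Remark 2.8]{KS} attributes the larger bound $\exp\exp(C\kappa)$ to the sieve. We show that no method can improve it under their hypotheses, even in the limit $H\to\infty$.

\begin{theorem}\label{thm:sharp}
There is a constant-module family with effectively equidistributed local conditions, in the sense of \cite[Definition 2.6]{KS}, with $M=\F_2$ and
\[\liminf_{H\to\infty}\frac1{\#X_H}\sum_{x\in X_H}\Big(\frac{\#\Sel M_x}{\Tb(M_x)}\Big)^\kappa\ge\exp\big(2^{\kappa/4-6}\big)\quad\text{for all large }\kappa.\]
\end{theorem}

This family is not geometric, so $e^{C\kappa^2}$ may still be the truth for abelian varieties. We do not prove \eqref{eq:conj} for general $M$.

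\subsection{Other applications of Theorem \ref{thm:main}}
The main theorem also applies when the monodromy is not solvable. Fix positive integers $d_1\le\dots\le d_s$ with sum at least $5$. Consider the Jacobians $J$ of the smooth curves
\[y^2=f_1(x)\cdots f_s(x),\qquad f_i=x^{d_i}+c_{i1}x^{d_i-1}+\dots+c_{id_i}\in\Z[x],\quad |c_{ik}|\le H^k.\]

\begin{theorem}\label{thm:hyp}
The following hold as $H\to\infty$.
\begin{enumerate}
\item[(a)] The average of $(\#\Sel_2J/\Tb(J[2]))^\kappa$ is bounded for $0\le\kappa<1$. If every $d_i\le2$, then \eqref{eq:conj} holds for all $\kappa$.
\item[(b)] The average of $(\#\Sel_2J)^\kappa$ is bounded for some $\kappa>0$ if and only if $(d_1,\dots,d_s)$ is neither $(2,d)$ nor $(2,2,2)$. Outside these types, the average rank of $J(\Q)$ is therefore bounded.
\item[(c)] For the type $(1,2,\dots,2)$ of genus $g$, the average of $(\#\Sel_2J)^\kappa$ is $\asymp(\log H)^{\beta}$, where $\beta=g(1-2^{-\kappa})\max\big(0,\,2^\kappa-\tfrac{g+1}2\big)$.
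\end{enumerate}
\end{theorem}

The case $s=1$ follows from \cite{BG,SW}, and we use it as an input. When all the factors are linear, $J[2]$ is constant and \cite{KS} applies. Isogeny Selmer groups in related hyperelliptic families are studied by Oller \cite{Oller}.

\subsection{Overview of the paper}
Section \ref{s:main} states the main theorem. Section \ref{s:sieve} replaces the family by a model with independent primes, using the same sieve as \cite{KPS,KS}. After that we use neither grids nor bilinear sums. We add the bad primes one at a time, an idea found in the Markov chains of Swinnerton-Dyer \cite{SD} and Klagsbrun--Mazur--Rubin \cite{KMR}. Section \ref{s:char} uses the Chebotarev theorem of Lemke Oliver and Smith \cite{LOS} to show that a new prime has a predictable effect on a Selmer group, unless much of that group comes from a smaller subquotient. Section \ref{s:chain} finishes the proof by induction over subquotients. Theorem \ref{thm:AV} is proved in Section \ref{s:AV}, and Theorems \ref{thm:hyp} and \ref{thm:sharp} in Section \ref{s:ex}.

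\section{A general bound for Selmer moments}\label{s:main}
\subsection{Tamagawa ratios}
In this subsection constants depend only on $|M|$. A \emph{decorated module} is a finite $G_\Q$-module $M$ with subgroups $\sL_v\subseteq H^1(G_v,M)$, almost all equal to $\Hu(G_v,M)$. Its Selmer group consists of the global classes lying in every $\sL_v$. Submodules receive the preimages of the $\sL_v$, quotients their images, and the Cartier dual $M^\vee$ their orthogonal complements. The two resulting structures on a subquotient agree, and duality exchanges submodules with quotients \cite[Section 4]{MS}. Put
\[\T_v(M)=\frac{\#\sL_v}{\#H^0(G_v,M)},\qquad\T(M)=\prod_v\T_v(M),\qquad\Tb(M)=\max_{W\subseteq M}\T(W).\]
The last two differ from the quantities in \cite{KS} by bounded factors. We use the following standard facts.
\begin{itemize}
\item Each $\T_v$ is multiplicative in short exact sequences.
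\item The Greenberg--Wiles formula gives $\#\Sel M\asymp\T(M)\,\#\Sel M^\vee$ \cite[8.7.9]{NSW}.
\item The sequence $\Sel W\to\Sel M\to\Sel M/W$ is exact, and its first map has bounded kernel.
\item Changing one $\sL_v$ changes $\T(N)$ and $\#\Sel N$ by a bounded factor, for every subquotient $N$.
\end{itemize}

A \emph{pair} $\pi=(V,U)$ consists of submodules $V\subseteq U$ of $M$. Write $(V',U')\preceq(V,U)$ if $V\subseteq V'\subseteq U'\subseteq U$. Define
\begin{equation}\label{eq:Psi}
\Psi_M(\pi)=\T(V)\,\#\Sel(U/V)\ \asymp\ \T(U)\,\#\Sel\big((U/V)^\vee\big).
\end{equation}
Thus $\Psi_M(W,W)=\T(W)$ and $\Psi_M(0,M)=\#\Sel M$. The two expressions in \eqref{eq:Psi} show that $\Psi_M(\pi')\ll\Psi_M(\pi)$ for $\pi'\preceq\pi$.

Let $p\nmid|M|$ be a prime at which $M$ is unramified. For $N=U/V$, with local conditions $\sL_p(N)$, put
\[R_p(N)=\frac{\Hu(G_p,N)}{\Hu(G_p,N)\cap\sL_p(N)},\qquad r_p(N)=\#R_p(N),\qquad\lambda_p(\pi)=\frac{\T_p(V)}{r_p(N)}.\]
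The function $\lambda_p$ on pairs is the \emph{type} of $\sL_p$. There are boundedly many types. Unramified conditions on $M$ induce unramified conditions on all subquotients, and they have the \emph{trivial} type $\lambda_p\equiv1$.

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item[(a)] We have $\lambda_p(\pi)=\T_p(U)/r_p(N^\vee)$. Also $\sL_p(N)=\Hu(G_p,N)$ if and only if $r_p(N)=r_p(N^\vee)=1$.
\item[(b)] If $\pi'\preceq\pi$, then $\lambda_p(\pi')/\lambda_p(\pi)$ is a positive integer.
\item[(c)] Let $M'$ and $N'$ be $M$ and $N$ with the unramified conditions at $p$. Then $\Psi_M(\pi)\ge\lambda_p(\pi)\Psi_{M'}(\pi)$. Equality holds if both $\Sel N'\to R_p(N)$ and $\Sel N'^\vee\to R_p(N^\vee)$ are surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
Local duality gives $r_p(N^\vee)=[\sL_p(N):\sL_p(N)\cap\Hu]$. Hence $\T_p(N)=r_p(N^\vee)/r_p(N)$, and (a) follows. For a submodule $N_1\subseteq N$ the map $R_p(N_1)\to R_p(N)$ is injective. This proves (b) when $V'=V$. By (a) it also proves (b) when $U'=U$, and the general case is a composite of these two.

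The kernel of $\Sel N'\to R_p(N)$ lies in $\Sel N$, which gives the inequality in (c). Suppose both maps are surjective, and let $\phi\in\Sel N$. Then $\phi_p$ is orthogonal to $\sL_p(N)^\perp$, and by reciprocity to the localization of $\Sel N'^\vee$. The sum of these groups contains $\Hu(G_p,N^\vee)$, so $\phi_p$ is unramified. Thus $\Sel N$ equals the kernel above, which has index $r_p(N)$ in $\Sel N'$.
\end{proof}

\begin{mydef}
Fix $z\ge1$ and a finite set $S$ of places containing $\infty$, the primes dividing $|M|$ and the primes where $M$ ramifies. A prime $p$ is \emph{free} if $p>z$ and $p\notin S$. A superscript $0$ means that the conditions at all free primes are replaced by the unramified ones. The \emph{relative Tamagawa bound} is
\[\Tr(M)=\max_\pi\ \Psi_{M^0}(\pi)\prod_{p\text{ free}}\lambda_p(\pi).\]
\end{mydef}

The free primes enter $\Tr(M)$ only through their types. Let $k(N)$ be the number of free primes with $\sL_p(N)\ne\Hu(G_p,N)$. The pairs $(W,W)$, Lemma \ref{lem:local}(c) and the pair $(0,M)$ give, in turn, the three inequalities
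\begin{equation}\label{eq:sandwich}
\Tb(M)\le\Tr(M)\ll\#\Sel M\le C^{k(M)}\Tr(M).
\end{equation}
By Lemma \ref{lem:local}(a) we have $\lambda_p(\pi)^2=\T_p(V)\T_p(U)/(r_p(N)r_p(N^\vee))$. Therefore
\begin{equation}\label{eq:gain}
\Psi_{M^0}(\pi)\prod_{p\text{ free}}\lambda_p(\pi)\le\max\big(\T(V),\T(U)\big)\cdot\frac{\#\Sel N^0}{\T(N^0)^{1/2}}\cdot2^{-k(N)/2}.
\end{equation}

\subsection{Our result for varying modules}
Fix an integer $C_0\ge10$. For $H\ge100$ we write, throughout the paper,
\[L=\log\log H,\qquad z=\exp(L^{10}).\]

\begin{mydef}\label{def:family}
Let $M$ be a $G_\Q$-module of order at most $C_0$. Let $S$ be a set of places containing $\infty$, the primes up to $2C_0$ and the primes where $M$ ramifies. Assume that the product $N_S$ of its primes is at most $H^{C_0}$, and fix local conditions at $S$.

For each $p\notin S$, let $\Omega_p$ be a set of at most $p^{C_0}$ \emph{labels}, with a probability measure $\mu_p$. Each label carries a subgroup of $H^1(G_p,M)$, and a distinguished label $*$ carries $\Hu(G_p,M)$. In a sequence $\omega=(\omega_p)_p$ of labels, $p$ is \emph{marked} if $\omega_p\ne*$. We only consider sequences with finitely many marked primes, and we write $n(\omega)$ for their product and $M_\omega$ for the resulting decorated module.

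A \emph{family of height $H$}, with parameter $D\ge1$, is a finite set $X$ with sequences $\omega(x)$, $x\in X$, satisfying the following conditions.
\begin{enumerate}
\item[(1)] We have $n(\omega(x))\le H^{C_0}$. For squarefree $Q\le H^{1/C_0}$ prime to $N_S$ and any labels $(a_p)_{p\mid Q}$, the proportion of $x$ with $\omega_p(x)=a_p$ for all $p\mid Q$ is within $H^{-1/C_0}$ of $\prod_{p\mid Q}\mu_p(a_p)$.
\item[(2)] We have $m_p:=1-\mu_p(*)\le C_0/p$.
\item[(3)] For each nontrivial type $\tau$, the \emph{mass} $\sum\mu_p(a)$, taken over free $p\le H$ and labels $a$ of type $\tau$, is either at most $C_0$ or at least $L/D$.
\end{enumerate}
We put $M_x=M_{\omega(x)}$. A \emph{weight of size $B$} is a function $g(\omega)=\prod_pg_p(\omega_p)$ with $g_p(*)=1$ and $B^{-1}\le g_p\le B$. We abbreviate $g(\omega(x))$ to $g(x)$.
\end{mydef}

Condition (3) is vacuous for $D=L$, so we may always assume $D\le L$.

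\begin{theorem}\label{thm:main}
There are $C>0$ and a set $\cE$ of positive integers, depending only on $C_0$, with $\#(\cE\cap[1,Y])\le CY^{1/C_0}$ for all $Y$, such that the following holds. Take a family of height $H\ge100$ for which $N_S$ has no divisor in $\cE$ exceeding $\exp(L^2)$. Then, for all $\kappa\ge1$ and all weights $g$ of size $e^\kappa$,
\[\sum_{x\in X}\Big(\frac{\#\Sel M_x}{\Tr(M_x)}\Big)^\kappa g(x)\le D^{C\kappa}\exp\exp(C\kappa)\sum_{x\in X}g(x).\]
\end{theorem}

If the local conditions and weights are allowed to depend arbitrarily on $x$ at $j$ places of $S$, the bound persists with an extra factor $e^{C\kappa j}$, since we can fix them at that cost.

\begin{corollary}\label{cor:fixed}
Take a constant-module family and a weight $\tilde g$ as in \cite[Definition 2.6]{KS}. For $H>100$ and $0\le\nu\le\kappa$,
\[\sum_{x\in X_H}\Big(\frac{\#\Sel M_x}{\Tb(M_x)}\Big)^\kappa\tilde g(x)^\nu\le\exp\exp(C\kappa)\sum_{x\in X_H}\tilde g(x)^\nu.\]
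If condition (3) of that definition is omitted, this holds for $\kappa\ge1$ with $(\log\log H)^{\exp(C\kappa)}$ in place of $\exp\exp(C\kappa)$.
\end{corollary}

In the proof of Theorem \ref{thm:main}, $C$ and all implied constants depend only on $C_0$, and $C$ may change from one occurrence to the next.

\section{Passing to independent primes}\label{s:sieve}
Let $\omega$ be the random sequence whose labels are independent with laws $\mu_p$ for $p\le H$, and equal to $*$ for $p>H$. The next lemma is a form of the sieve of Erd\H os, Shiu and Nair--Tenenbaum \cite{Shiu,NT}; compare \cite[Section 3]{KS}. It uses only conditions (1) and (2).

\begin{lemma}\label{lem:sieve}
Let $F$ be a positive function of label sequences that changes by a factor of at most $B\ge2$ when one label changes. Then the average of $F(\omega(x))$ over $X$ is within a factor $\exp(B^C)$ of $\E F(\omega)$.
\end{lemma}

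\begin{proof}
Let $F_*$ be the value of $F$ on the unmarked sequence. If $\log H\le B^C$, both quantities are within a factor $\exp(B^{O(1)})$ of $F_*$. So assume $\log H>B^C$ with $C$ large.

Put $Z=H^{1/(8C_0^2)}$. For $w=Z^{1/s}$ with $s\ge1$, let $\omega^w$ be $\omega$ with the primes above $w$ unmarked, and let $E_w=\E F(\omega^w)$. By Mertens' theorem, $E_w$ is within a factor $(2s)^{CB}$ of $\E F(\omega)$. For squarefree $d$ we have $\E[F(\omega^w);\,d\mid n(\omega^w)]\le E_w\prod_{p\mid d}Bm_p$. Given $Y\ge1$, define $\theta$ by $w^\theta=Y$, so that $p^\theta-1\le Y\log p/\log w$ for $p\le w$. Expanding $n^\theta=\prod_{p\mid n}(1+(p^\theta-1))$ gives
\begin{equation}\label{eq:rankin}
\E\big[F(\omega^w);\ n(\omega^w)>Z^{1/2}\big]\le Y^{-s/2}e^{CBY}E_w.
\end{equation}

Let $\sigma$ be a sequence with $n(\sigma)\le Z$. Consider the event that a sequence agrees with $\sigma$ at all $p\mid n(\sigma)$ and all $p\le w$. We apply the fundamental lemma of the sieve with level $Z$ \cite[Theorem 6.9, Corollary 6.10]{FI}. Up to an error $Z^{C_0+1}H^{-1/C_0}$, the frequency of this event in $X$ is at most $C$ times its probability, and at least half its probability if $s\ge C$. There are at most $Z^{C_0+1}$ sequences $\sigma$. All values of $F$ that occur are at most $B^{C\log H/L}F_*$, while $E_w\gg F_*(\log H)^{-C_0}$. So these errors are negligible in what follows.

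For the upper bound, let $p_1<p_2<\cdots$ be the marked primes of $\omega(x)$, followed by $\infty$. Take $j$ maximal with $p_1\cdots p_j\le Z$, and let $\sigma$ retain the labels at $p_1,\dots,p_j$. Let $s\ge1$ be the least integer with $p_{j+1}>Z^{1/(s+1)}$; note that $s\ll\log H$. Then $F(\omega(x))\le B^{Cs}F(\sigma)$, the sequence $\sigma$ marks no prime above $Z^{1/s}$, and $n(\sigma)>Z^{1/2}$ if $s\ge2$. Sieving up to $Z^{1/(s+1)}$ shows that the proportion of $x$ giving $(\sigma,s)$ is $\ll\PP(\omega^{w}=\sigma)$, with $w=Z^{1/s}$. By \eqref{eq:rankin}, the average of $F$ is
\[\ll\E F(\omega)\sum_{s\ge1}B^{Cs}(2s)^{CB}Y^{-(s-1)/2}e^{CBY}.\]
Taking $Y$ to be a large power of $B$ gives the upper bound.

For the lower bound, take $Y=e$ and let $s$ be a large multiple of $B$, so that \eqref{eq:rankin} is at most $E_w/2$. Since $F(\omega(x))\ge B^{-Cs}F(\omega(x)^w)$, the lower bound sieve shows that the average is $\gg B^{-Cs}E_w$.
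\end{proof}

Apply the lemma to $fg$ and to $g$, where $f$ and $g$ are weights of size $B$, and compare the two Euler products. This gives
\begin{equation}\label{eq:mult}
\sum_Xfg\le\exp\big(B^C+B^2\Sigma_+-B^{-2}\Sigma_-\big)\sum_Xg,\qquad\Sigma_\pm=\sum_{p\le H}\E\big(f_p(\omega_p)-1\big)_\pm,
\end{equation}
where the subscripts denote positive and negative parts. We record the cases that we need. Let $n_0$ count the marked primes up to $z$; their labels have total measure $O(1+\log L)$. Let $n_1$ count the primes with label in some set of total measure $O(1)$. Let $n_2$ count the free primes with label in some set of mass $\gg L$. Then
\begin{equation}\label{eq:wash}
\sum_X\big(B^{n_1}+B^{n_0}2^{-n_2/2}\big)g\le\exp(B^C)\sum_Xg,\qquad\sum_XB^{n_0}g\le L^{B^C}\sum_Xg.
\end{equation}

\section{Character sums}\label{s:char}
We need cancellation over primes that are far smaller than the discriminants involved. It comes from the following result.

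\begin{theorem}[{\cite[Theorem 1.9]{LOS}}]\label{thm:LOS}
Fix $d\ge2$ and $0<\epsilon<1$. There is $c>0$ such that all but $O(Y^{2\epsilon})$ of the nontrivial Galois extensions $E/\Q$ with degree at most $d$ and absolute discriminant $\Delta_E\le Y$ satisfy
\[\Big|\sum_{p\le t,\ p\nmid\Delta_E}\rho(\Frob_p)\Big|\le\frac t{\log t}\exp(-c\sqrt{\log t})\quad\text{for all }t\ge(\log\Delta_E)^{2+d/(2\epsilon)}\]
and all faithful irreducible characters $\rho$ of $\Gal(E/\Q)$.
\end{theorem}

Take $d=C_0\cdot C_0!$ and $\epsilon=1/(8C_0d)$. Let $\cE_0$ be the set of radicals of the discriminants of the exceptional fields. Since $\Delta_E\ll\operatorname{rad}(\Delta_E)^d$, this set has $O(Y^{1/(4C_0)})$ elements up to $Y$. Define
\[\cE=\{a:\ a\mid n\text{ and }n\le a^2\text{ for some }n\in\cE_0\}.\]
By the divisor bound, $\cE$ is as sparse as Theorem \ref{thm:main} requires. Call a sequence $\omega$ \emph{good} if it has at most $L^2$ marked primes, all at most $H$, and $N_\omega:=N_S\,n(\omega)$ has no divisor in $\cE_0$ exceeding $\exp(2L^2)$. Unmarking primes preserves goodness.

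\begin{lemma}\label{lem:cheb}
There is a character $\psi$ of $G_\Q$ of order at most $2$, depending only on $H$ and $C_0$, with the following property. Let $\omega$ be good, and let $\rho\ne1,\psi$ be an irreducible character of a Galois extension $E/\Q$ of degree at most $d$ that is unramified at the primes not dividing $N_\omega$. Then
\[\sum_{z<p\le H,\ p\nmid N_\omega}\frac{\rho(\Frob_p)}p\ll L^{-2}.\]
\end{lemma}

\begin{proof}
We may assume that $H$ is large and $\rho$ is faithful. Omitting the primes that divide $N_\omega$ changes the sum by $O((\log N_\omega)/z)$, which is negligible. If $E$ is not exceptional, then Theorem \ref{thm:LOS} applies for all $t\ge z$, because $\log\Delta_E\ll L^2\log H$. Partial summation gives the bound.

If $E$ is exceptional, then $\log\Delta_E\ll L^2$ because $\omega$ is good. For $t\ge z$, the effective Chebotarev theorem \cite[Theorems 1.1 and 1.4]{TZ} shows that the number of $p\le t$ with Frobenius in a class $\mathcal C$ is
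\[\frac{\#\mathcal C}{[E:\Q]}\big(\operatorname{Li}(t)-\theta(\mathcal C)\operatorname{Li}(t^\beta)\big)\big(1+O(e^{-L})\big).\]
Here $\beta$ is a possible exceptional zero of $\zeta_E$, and $|\theta(\mathcal C)|\le1$. Its term is negligible unless $1-\beta\le L^{-3}$. In that case, by Stark \cite[Theorem 3]{Stark}, $\beta$ is a zero of $L(s,\chi)$ for a quadratic character $\chi$ of $\Gal(E/\Q)$, and $\theta(\mathcal C)=\chi(\mathcal C)$. By the Landau--Page theorem, at most one quadratic character of conductor $\exp(O(L^2))$ has such a zero. Call it $\psi$. The lemma follows from orthogonality and partial summation.
\end{proof}

Write $\Psi_\omega$ for $\Psi_{M_\omega}$. Given a pair $\pi$ and a type $\tau$, let $J(\pi,\tau)$ be the set of $\pi'\preceq\pi$ with $\tau(\pi')>\tau(\pi)$.

\begin{proposition}\label{prop:one}
Let $\omega$ be good, $\pi$ a pair and $\tau$ a type. There is a set $P$ of primes with
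\[\sum_{p\in P}\frac1p\ll L^{-2}+L\sum_{\pi'\in J(\pi,\tau)}\frac{\Psi_\omega(\pi')}{\Psi_\omega(\pi)}\]
and the following property. If $z<p\le H$, $p\nmid N_\omega$ and $p\notin P$, and if $\omega'$ is obtained from $\omega$ by giving $p$ a label of type $\tau$, then $\Psi_{\omega'}(\pi)=\tau(\pi)\Psi_\omega(\pi)$.
\end{proposition}

\begin{proof}
Let $\pi=(V,U)$. Selmer groups below are formed with $\omega$, and the groups $R_p$ with $\omega'$. Suppose that the equality fails at $p$. By Lemma \ref{lem:local}(c), the map $\Sel N\to R_p(N)$ is not surjective for $N=U/V$ or for $N=(U/V)^\vee$. Now $R_p(N)$ is a quotient of $\Hu(G_p,N)=N/(\Frob_p-1)N$. So there is a nontrivial $G_p$-invariant character $\xi:N\to\mathbb C^\times$ that factors through $R_p(N)$ and is trivial on $\phi(\Frob_p)$ for all $\phi\in\Sel N$.

Let $N_\xi$ be the largest $G_\Q$-submodule of $\ker\xi$. Since $\xi$ is trivial on the subgroup $R_p(N_\xi)$ of $R_p(N)$, we have $r_p(N_\xi)<r_p(N)$. Write $N_\xi$ as $U'/V$ or as $(U/V')^\vee$, and put $\pi'=(V,U')$ or $(V',U)$ accordingly. By Lemma \ref{lem:local}(a) and \eqref{eq:Psi},
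\[\pi'\in J(\pi,\tau),\qquad\frac{\#\Sel N_\xi}{\#\Sel N}\asymp\frac{\Psi_\omega(\pi')}{\Psi_\omega(\pi)}.\]
There are boundedly many $(N,\xi)$. We fix one that occurs and bound the set of $p$ giving rise to it.

Let $F$ be the fixed field of the stabilizer of $\xi$. For $\phi\in\Sel N$, the map $\chi_\phi=\xi\circ\phi$ is a character of $G_F$. Let $\Xi$ be the group of these characters. If $\chi_\phi=1$, then $\phi(G_{\Q(N)})$ is a submodule of $\ker\xi$, so it lies in $N_\xi$. The image of $\phi$ in $\Sel N/N_\xi$ then lies in the bounded group $H^1(\Gal(\Q(N)/\Q),N/N_\xi)$. Hence
\[\#\Xi\gg\#\Sel N/\#\Sel N_\xi.\]

For $p\nmid N_\omega$, the quantity
\[\frac1{\#\Xi}\sum_{\chi\in\Xi}\big(\operatorname{Ind}_F^\Q\chi\big)(\Frob_p)\]
counts the degree one primes of $F$ above $p$ at which every $\chi\in\Xi$ is trivial. It is nonnegative, and it is at least $1$ for the primes under consideration. Each $\operatorname{Ind}\chi_\phi$ factors through a subgroup of $N\rtimes\operatorname{Aut}N$ and is unramified outside $N_\omega$. By Frobenius reciprocity, it contains $1$ or $\psi$ for at most two $\chi\in\Xi$. Divide by $p$ and sum over $z<p\le H$. Lemma \ref{lem:cheb} bounds the result by $O(L/\#\Xi+L^{-2})$, as required.
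\end{proof}

\section{Adding one prime at a time}\label{s:chain}
Fix $\kappa\ge1$ and put $B=e^{C\kappa}$ with $C$ sufficiently large.

\begin{proposition}\label{prop:chain}
Fix a sequence $\omega_0$ marking no free prime, and types $\tau_1,\dots,\tau_k$. Let $(p_i,a_i)$, for $1\le i\le k$, be independent random variables, where $p_i\le H$ is a free prime and $a_i\ne*$ is a label at $p_i$ of type $\tau_i$. Assume $\PP(p_i=p)\le BD/(pL)$. Let $\omega_i$ be $\omega_0$ with the first $i$ labels added. Let $\mathcal G_i$ be the event that $p_1,\dots,p_i$ are distinct and $\omega_i$ is good. Then
\[\E\Big[\Big(\frac{\#\Sel M_{\omega_k}}{\Tr(M_{\omega_k})}\Big)^\kappa;\ \mathcal G_k\Big]\le D^{C\kappa}\exp(B^C).\]
\end{proposition}

\begin{proof}
We may assume $k\le L^2$. Define the nonrandom quantities
\[\Lambda_i(\pi)=\prod_{l\le i}\tau_l(\pi),\qquad\rho_i(\pi',\pi)=\frac{\Lambda_i(\pi')}{\Lambda_i(\pi)},\qquad\beta_i(\pi)=\max_{\pi'\preceq\pi}\Psi_{\omega_0}(\pi')\rho_i(\pi',\pi).\]
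For $\pi'\preceq\pi$, Lemma \ref{lem:local}(b) shows that $\rho_i(\pi',\pi)$ is nondecreasing in $i$, and that it at least doubles at each step with $\pi'\in J(\pi,\tau_i)$. Hence $\beta_i(\pi)$ is nondecreasing, and
\begin{equation}\label{eq:tele}
\sum_{l\le i,\ \pi'\in J(\pi,\tau_l)}\rho_{l-1}(\pi',\pi)\le\rho_i(\pi',\pi).
\end{equation}

Let $Y_i(\pi)$ be $\Psi_{\omega_i}(\pi)/\Lambda_i(\pi)$ on $\mathcal G_i$ and $0$ elsewhere, and let $y_i(\pi)$ be its $L^\kappa$-norm. We always have $Y_i(\pi)\le CY_{i-1}(\pi)$. On $\mathcal G_{i-1}$, we have $Y_i(\pi)\le Y_{i-1}(\pi)$ unless $p_i$ lies in the set $P$ that Proposition \ref{prop:one} attaches to $\omega_{i-1}$. Using $D\le L$, we find that the expectation of $Y_i(\pi)^\kappa$ given the first $i-1$ steps is at most
\[(1+B^CL^{-2})Y_{i-1}(\pi)^\kappa+B^CD\,Y_{i-1}(\pi)^{\kappa-1}\sum_{\pi'\in J(\pi,\tau_i)}\rho_{i-1}(\pi',\pi)Y_{i-1}(\pi').\]
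Take expectations, apply H\"older's inequality, and use $a^\kappa+a^{\kappa-1}b\le(a+b)^\kappa$. This gives
\begin{equation}\label{eq:rec}
y_i(\pi)\le(1+B^CL^{-2})y_{i-1}(\pi)+B^CD\sum_{\pi'\in J(\pi,\tau_i)}\rho_{i-1}(\pi',\pi)y_{i-1}(\pi').
\end{equation}

We claim that $y_i(\pi)\le\Gamma^h\beta_i(\pi)$ for all $i$, where $\pi=(V,U)$, the module $U/V$ has length $h$, and $\Gamma=D\exp(B^C)$ for a suitable $C$. If $h=0$, then $Y_i(\pi)=\Psi_{\omega_0}(\pi)$ on $\mathcal G_i$, and the claim holds. In general, iterate \eqref{eq:rec}, apply the claim to the smaller pairs $\pi'$, and use \eqref{eq:tele}. We get
\[y_i(\pi)\le(1+B^CL^{-2})^k\Big(\Psi_{\omega_0}(\pi)+B^CD\,\Gamma^{h-1}\sum_{\pi'\prec\pi}\beta_i(\pi')\rho_i(\pi',\pi)\Big).\]
Since $k\le L^2$ and $\beta_i(\pi')\rho_i(\pi',\pi)\le\beta_i(\pi)$, the claim follows by induction on $h$. For $\pi=(0,M)$ we have $\Lambda_k(\pi)\beta_k(\pi)=\Tr(M_{\omega_k})$ on $\mathcal G_k$, which proves the proposition.
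\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $R(\omega)=(\#\Sel M_\omega/\Tr(M_\omega))^\kappa$. Changing one label changes $R$ by a factor of at most $B$. By Lemma \ref{lem:sieve}, applied to $Rg$ and to $g$, it suffices to bound $\E'R:=\E[Rg]/\E[g]$. Under $\E'$ the labels are still independent, and $p$ is marked with probability at most $B/p$.

We first discard the sequences that are not good. Let $n\in\cE_0$ exceed $\exp(2L^2)$. The hypothesis on $N_S$ gives $\gcd(n,N_S)<n^{1/2}$. So $n\mid N_\omega$ has probability at most
\[\prod_{p\mid n,\ p\notin S}B/p\le\exp(B^C)n^{-1/4}.\]
The sum of these probabilities is at most $\exp(B^C-L^2/4)$. If $|\omega|$ is the number of marked primes, then $\E'B^{2|\omega|}\le\exp(B^CL)$, so $|\omega|>L^2$ has probability at most $\exp(B^CL-L^2)$. By \eqref{eq:sandwich} we have $R\le B^{|\omega|}$. By Cauchy--Schwarz, the sequences that are not good contribute at most $\exp(B^CL-L^2/8)\le\exp(B^{O(1)})$.

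Now condition on the labels up to $z$. For free $p\le H$ and $a\ne*$, put $\nu_p(a)=g_p(a)\mu_p(a)/\mu_p(*)$ and $\nu_p=\sum_a\nu_p(a)$. A given set of labels at distinct free primes has probability $\prod\nu_p(a_p)\prod_p(1+\nu_p)^{-1}$. This is at most $\exp(\sum_p\nu_p^2)\le\exp(B^C)$ times its probability under the Poisson process with intensity $\nu$. We may therefore use that process, discarding outcomes with a repeated prime.

Delete the points of trivial type, which does not change $R$. Delete also the points whose type has mass at most $C_0$. Their number $j$ is a Poisson variable with mean at most $B$, independent of the other points, so this costs a factor $\E B^j\le\exp(B^2)$. Given the numbers of points of each remaining type, the points are independent. By condition (3), each lies at $p$ with probability at most $BD/(pL)$. Proposition \ref{prop:chain} completes the proof.
\end{proof}

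\begin{proof}[Proof of Corollary \ref{cor:fixed}]
By H\"older's inequality it is enough to treat $\kappa\ge1$ and arbitrary weights of size $e^\kappa$. We may assume that $H$ is large, since otherwise the ratios are bounded. Choose $C_0$ large in terms of the family, let $S$ consist of $\infty$ and the primes up to $2C_0$, and use the local conditions themselves as labels. Attach the unramified conditions to the placeholder $\emptyset$ of \cite{KS}. Let $n_1$ count the marked primes whose label is $\emptyset$ or has a type of finite total measure. Our changes alter the ratio by at most $C^{1+n_1}$.

Weakly equivalent conditions in the sense of \cite{KS} have the same type. So their condition (3) shows that every other nontrivial type has mass $\gg L$; call these types common. Theorem \ref{thm:main} applies with $D=O(1)$.

Let $n_\tau$ count the free primes of type $\tau$. The middle factor in \eqref{eq:gain} is always at most $C^{1+n_0}$. If every common type induces the unramified conditions on $N$, it is at most $C^{1+n_1}$. Otherwise $k(N)\ge n_\tau$ for some common $\tau$. Hence
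\[\Tr/\Tb\le C^{1+n_1}+\sum_{\tau\text{ common}}C^{1+n_0}2^{-n_\tau/2},\]
and we conclude by \eqref{eq:wash} and Cauchy--Schwarz. Without their condition (3), take $D=L$, and combine $\Tr\le C^{1+n_0}\Tb$ with the second part of \eqref{eq:wash}.
\end{proof}

\section{Applications to abelian varieties}\label{s:AV}
We return to the setting of the introduction, with $M$ invariant under a flow $\varphi$. Constants may now depend on the family. Put $m=|M|$. We may assume that $\Delta$ has no repeated nonconstant factor, and that its content $\Delta_0$ is divisible by $m\cdot\#\mathrm{GL}_{2\dim A}(\Z/m\Z)$. Let $\Delta_{\mathrm v}$ be the product of its vertical factors. It is constant on orbits, since $\mathbb G_a$ has no nontrivial characters.

The ramification divisor of $M$ is preserved by the flow. By purity, $M$ is finite \'etale where $\Delta_0\Delta_{\mathrm v}\ne0$. The isomorphism $\varphi_t^*M\cong M$ extends over this locus for all $t$, and we normalize it to be the identity at $t=0$. It then identifies $M_{\varphi_t(b)}$ with $M_b$, compatibly with every submodule of $M$.

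Put $\Tg(b)=\max_W\T(W_b)\le\Tb(M_b)$, where $W$ runs over the submodules of $M$ over $K$. Define $\Tr(b)$ likewise from the pairs over $K$, the free primes being those $p>z$ that do not divide $\Delta_0\Delta_{\mathrm v}(b)$. Let $h(b)$ be the product, over the composition factors $N$ of $M$, of the number of classes in $H^1(G_\Q,N_b)$ that are unramified at all primes.

\subsection{Local conditions along a divisor}
Let $\mathcal Y\subseteq\mathbb A^n_\Z$ be the union of the locus where $\{\Delta=0\}$ is not a smooth relative divisor over $\Z$ and the set of points whose whole orbit lies in a horizontal divisor. Its generic fibre has codimension at least $2$. A prime $p\mid\Delta(b)$ is \emph{regular} for $b$ if $p^2\nmid\Delta(b)$ and $b\bmod p\notin\mathcal Y$, and \emph{irregular} otherwise. Irregularity is a condition modulo $p^2$ of density $O(p^{-2})$.

If $p$ is regular, then $b\bmod p$ lies on a unique prime divisor $Z$ of $\Delta$. The \emph{geometric type} of $p$ consists of $Z$, the numbers $\T_p(W_b)$ for $W\subseteq M$, and the numbers $r_p(N_b)$ for the subquotients $N$ unramified along $Z$. We call it vertical or horizontal according to $Z$. The next lemma plays the role of \cite[Propositions 6.6 and 6.7]{KS}.

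\begin{lemma}\label{lem:geom}
Let $p$ be regular for $b$.
\begin{enumerate}
\item[(a)] The geometric type depends only on $b\bmod p$. Finitely many occur. The densities $\mu_p(\tau)$ of each satisfy $\sum_{p\le Y}\mu_p(\tau)=c_\tau\log\log Y+O(1)$ with $c_\tau>0$, and the $c_\tau$ belonging to one divisor sum to $1$.
\item[(b)] If $\Phi_V\to\Phi_U$ is injective at $Z$, then $\sL_p((U/V)_b)\supseteq\Hu$. If it is surjective, then $\sL_p((U/V)_b)\subseteq\Hu$.
\item[(c)] The local conditions at $p$ on a constant subquotient depend only on $b\bmod p^2$. If $p^2\mid t$, the identification $M_{\varphi_t(b)}\cong M_b$ respects the local conditions at $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\mathcal D_W=A[m^\infty]/W$. The monodromy groups of these modules have order prime to $p$. By Abhyankar's lemma \cite[XIII.5]{SGA1}, each finite level is trivialized by a root of $\Delta$, \'etale locally near $Z^\circ=Z\setminus\mathcal Y$. The inertia invariants $\mathcal D_W^I$ are therefore a union of finite locally constant sheaves on $Z^\circ$. As $\Delta(b)$ is a uniformizer at $p$, the stalk at $b\bmod p$ is $\mathcal D_{W,b}^{I_p}$. The quotient of $\mathcal D^I_W$ by its maximal divisible subgroup is $\Phi_W$ \cite[IX.11]{SGA7}.

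Isogenies are surjective on the divisible subgroups. The inertia cohomology sequence of $0\to U/V\to\mathcal D_V\to\mathcal D_U\to0$ therefore shows that:
\begin{itemize}
\item[$(\alpha)$] $\Phi_V\to\Phi_U$ is injective if and only if $(U/V)^I$ lies in the divisible part of $\mathcal D_V^I$;
\item[$(\beta)$] it is surjective if and only if the connecting map $\mathcal D_U^I\to H^1(I,U/V)$ vanishes.
\end{itemize}

Now specialize at $b$. Since $p\nmid m$, the group $\sL_p(U/V)$ is the kernel of $H^1(G_p,U/V)\to H^1(G_p,\mathcal D_V)$, which is the image of $H^0(G_p,\mathcal D_U)$. On the divisible part of $\mathcal D_W^{I_p}$, the map $\Frob_p-1$ has finite kernel, of order independent of $W$, and so is surjective. Thus $H^1(\F_p,\mathcal D_W^{I_p})=H^1(\F_p,\Phi_W)$, and (b) follows from $(\alpha)$ and $(\beta)$. We also obtain
\begin{equation}\label{eq:tam}
\T_p(W_b)=\frac{\#H^0(\F_p,\Phi_W)}{\#H^0(\F_p,\Phi_0)},\qquad R_p(U/V)\cong\operatorname{im}\big(H^1(\F_p,U/V)\to H^1(\F_p,\Phi_V)\big),
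\end{equation}
the latter for unramified $U/V$. So the geometric type is a function of the Frobenius class of $b\bmod p$ in one finite \'etale Galois cover of $Z^\circ$. A proportion $1-1/p$ of the lifts of a point of $Z^\circ(\F_p)$ are regular. The Chebotarev theorem for schemes \cite[Chapter 9]{SerreN} now gives (a).

For (c), restrict to the disc $u=b+p^2v$, with coordinate ring $R=\Z_p\langle v_1,\dots,v_n\rangle$. There $\Delta$ is $p$ times a unit. By Abhyankar's lemma and purity, $A[m^j]$ becomes finite \'etale over $R$ after adjoining a root of $p$. Finite \'etale covers of this ring correspond to those of $\mathbb A^n_{\F_p}$, and those with monodromy of order prime to $p$ are geometrically trivial. Hence $M\subseteq A[m^\infty]$ over $R[1/p]$ is pulled back from $\Q_p$. So is every morphism between two sheaves pulled back from $\Q_p$, on this disc or on the disc $p^2\mid t$. This proves (c).
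\end{proof}

Label each large prime $p\mid\Delta(b)$ by $b\bmod p^2$. Then $X_H$ satisfies conditions (1) and (2) of Definition \ref{def:family} for large $C_0$. Lemma \ref{lem:sieve} gives, as in \cite[Proposition 6.16]{KS},
\begin{equation}\label{eq:beta}
\frac1{\#X_H}\sum_{b\in X_H}\T(W_b)^\kappa\asymp(\log H)^{\beta(W,\kappa)},\qquad\beta(W,\kappa)=\sum_\tau c_\tau\big(\T_\tau(W)^\kappa-1\big),
\end{equation}
where $\T_\tau$ is the value of $\T_p$ on the geometric type $\tau$.

\subsection{Averaging along the flow}
A \emph{geometric weight} of size $B$ is a product $g(b)=\prod_{p\mid\Delta(b)}g_p$, where $g_p\in[B^{-1},B]$ depends only on the geometric type of $p$, with ``irregular'' counted as one more type. Write $F\lesssim F'$ if there is $C$ such that
\[\sum_{X_H}(F/F')^\kappa g\le\exp\exp(C\kappa)\sum_{X_H}g\]
for all $\kappa\ge1$, all geometric weights of size $e^\kappa$ and all $H\ge H_0(\kappa)$. By Cauchy--Schwarz, this relation is transitive and compatible with products and finite maxima.

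Let $\nirr$ count the irregular primes of $b$. Let $n_0$ count the prime factors of $\Delta(b)$ up to $z$, and $n_\tau$ those above $z$ of geometric type $\tau$. By \eqref{eq:wash}, for every fixed $C$,
\begin{equation}\label{eq:wash2}
C^{\nirr}\lesssim1,\qquad C^{n_0}2^{-n_\tau/2}\lesssim1.
\end{equation}
In particular, we may alter local conditions at irregular primes when proving a relation $\lesssim$.

\begin{theorem}\label{thm:flow}
If $M$ is invariant under a flow, then $\#\Sel M_b\lesssim\Tr(b)$.
\end{theorem}

\begin{proof}
Impose the unramified conditions at the irregular primes. Put $B=e^{C\kappa}$ and $F(b)=(\#\Sel M_b/\Tr(b))^\kappa g(b)$. The last inequality of \eqref{eq:sandwich} uses only the pair $(0,M)$, so $F(b)\le\prod_{p\mid\Delta(b)}B$. Thus $F=H^{o(1)}$, and $F^2$ has average $(\log H)^{O_\kappa(1)}$. Also, $g$ has average at least $(\log H)^{-O_\kappa(1)}$.

\emph{Step 1: orbits.} Fix a small $\delta>0$. List the prime factors of $\Delta_{\mathrm v}(b)$ in increasing order. Let $q(b)$ be the longest initial product that is at most $H^\delta$, and let $j(b)$ be the number of primes left over. Both are constant on orbits. Let $O(b)$ be the family of points $\varphi_{q(b)^2t}(b)$ with $1\le t\le H^\delta$, omitting the $O(1)$ of them where $\Delta$ vanishes. For each $t$, the map $b\mapsto\varphi_{q(b)^2t}(b)$ is injective. If $\delta$ is small, it moves the $i$-th coordinate by $O(H^{1/\gamma_i-\delta})$. Hence
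\begin{equation}\label{eq:orbit}
\sum_{b\in X_H}F(b)=\sum_{b\in X_H}\frac1{\#O(b)}\sum_{b'\in O(b)}F(b')+O\big(H^{-\delta/2}\#X_H\big),
\end{equation}
and the same holds for any other function of size $H^{o(1)}$.

\emph{Step 2: each orbit is a family.} Take the module $M_b$. Let $S$ consist of $\infty$, the primes up to $2C_0$, and the primes dividing the polynomial $\Delta(\varphi_t(b))\in\Z[t]$. For $p\notin S$, label $b'=\varphi_{q(b)^2t}(b)$ by $t\bmod p^2$ if $p\mid\Delta(b')$, and by $*$ otherwise. By Lemma \ref{lem:geom}, the label determines the local conditions and the weight at $p$. Conditions (1) and (2) hold for large $C_0$.

At the primes dividing $q(b)$, the local conditions and weights are constant on $O(b)$, again by Lemma \ref{lem:geom}. The primes of $S$ above $2C_0$ that do not divide $\Delta_{\mathrm v}(b)$ are irregular on the whole orbit, so the same is true there. This leaves $j(b)+O(1)$ places of $S$.

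\emph{Step 3: exceptional orbits.} We discard three sets of $b$.

First discard those for which $M_b$ has submodules not coming from $M$. They form a thin set, of proportion $O(H^{-c})$ for some $c>0$ \cite[Chapter 13]{SerreMW}.

Next discard those for which $N_S$ has a divisor in $\cE$ exceeding $\exp(L^2)$. Note that $N_S$ divides a fixed multiple of $\Delta(b)$. Let $H^\eta=\min_iH^{1/\gamma_i}$. If a squarefree $a$ is prime or at most $H^\eta$, then $a\mid\Delta(b)$ for a proportion $O(a^{-1/2}+H^{-\eta})$ of $b$. Every larger squarefree $a$ has a divisor of one of these kinds that is at least $H^{\eta/2}$. Since $0<|\Delta(b)|\le H^C$, the proportion is $O(a^{-c})$ for all squarefree $a$, with $c>0$ independent of $C_0$. Taking $C_0>2/c$, we have discarded a proportion $O(e^{-cL^2/2})$.

Finally let $\tau$ be a horizontal type. Let $\mu_{b,p}(\tau)$ be the proportion of $t\bmod p^2$ for which $p$ has geometric type $\tau$ at $\varphi_t(b)$. This is a function of $b\bmod p^2$ with mean $\mu_p(\tau)$. It is $O(1/p)$, and it vanishes for large $p\in S$. So $\sum_{z<p\le H^\delta}\mu_{b,p}(\tau)$ has mean $(c_\tau+o(1))L$ and variance $O(1/z)$ on $X_H$. Discard the proportion $O(1/z)$ of $b$ for which one of these sums is less than $c_\tau L/2$. For the others, condition (3) holds with $D=O(1)$.

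By Cauchy--Schwarz, the discarded $b$ contribute $o(\sum g)$ to \eqref{eq:orbit}. We apply Theorem \ref{thm:main} and the sentence following it to the remaining orbits, and then use \eqref{eq:orbit} for $B^jg$. This gives
\[\sum_{X_H}F\le\exp(B^C)\sum_{X_H}B^{j}g.\]

\emph{Step 4: the large vertical primes.} Suppose $j(b)=j\ge1$, and let $p'$ be the first prime left over. Then $q(b)p'>H^\delta$ and $p'\le H^{C/j}$. With $\theta_j=j\log(2B)/(\delta\log H)$ we get
\[(2B)^j\le(q(b)p')^{\theta_j}\le f_j(b):=\prod_{p\mid\Delta(b),\ p\le H^{C/j}}p^{\theta_j}.\]
Hence $B^{j(b)}\le1+\sum_{j\ge1}2^{-j}f_j(b)$. Each $f_j$ is a weight of size $B^C$, with $\Sigma_+\le B^C$ by Mertens' theorem. So \eqref{eq:mult} gives $\sum B^jg\le\exp(B^C)\sum g$.
\end{proof}

\subsection{Returning to the Tamagawa bound}
Call $M$ \emph{admissible} if, for each pair $(V,U)$, there are submodules $V\subseteq T_1\subseteq T_2\subseteq U$ with the following properties. The modules $T_1/V$ and $U/T_2$ are constant. At every vertical divisor, $\Phi_V\to\Phi_{T_1}$ is injective, $\Phi_{T_2}\to\Phi_U$ is surjective, and $\Phi_{T_1}\to\Phi_W$ is bijective whenever $T_1\subseteq W\subseteq T_2$.

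\begin{proposition}\label{prop:adm}
If $M$ is invariant and admissible, then $\#\Sel M_b\lesssim h(b)\Tg(b)$.
\end{proposition}

\begin{proof}
Let $\Theta(\pi)$ be the term of the pair $\pi=(V,U)$ in $\Tr(b)$. By Theorem \ref{thm:flow}, it suffices to show that $\Theta(\pi)\lesssim h\Tg$. We omit $b$ from the notation.

By Lemma \ref{lem:geom}(b), at regular vertical primes the constant modules $U/T_2$ and $(T_1/V)^\vee$ have local conditions inside $\Hu$. The same holds for their subquotients. For these modules we thus have $\T_\tau\le1$ for vertical $\tau$, with equality exactly when the conditions are unramified, and $\T_\tau\le\frac12$ otherwise. Choose $W_+$ maximal between $T_2$ and $U$, and $W_-$ minimal between $V$ and $T_1$, subject to
\[\T_\tau(W_+/T_2)=\T_\tau(T_1/W_-)=1\quad\text{for all vertical }\tau.\]

Let $N$ be $U/W_+$ or $(W_-/V)^\vee$. By construction, every nonzero submodule of $N$ has $\T_\tau\le\frac12$ for some vertical $\tau$. Apply Theorem \ref{thm:main} to $X=X_H$ and the constant module $N$, with the local conditions of $N^0$ made unramified at the irregular primes. Lemma \ref{lem:geom} verifies the hypotheses with $D=O(1)$. A pair $(V',U')$ of $N$ has $\lambda_p(V',U')\le\T_p(U')$. So its term in the relative bound is $1$ if $U'=0$, and is otherwise at most $C^{1+n_0}2^{-n_\tau}$ for some vertical $\tau$. By \eqref{eq:wash2}, it follows that $\#\Sel N^0\lesssim1$.

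The exact sequences of Selmer groups and \eqref{eq:Psi} give
\[\Psi_{M^0}(V,U)\ll\Psi_{M^0}(W_-,W_+)\cdot\#\Sel(U/W_+)^0\cdot\#\Sel\big((W_-/V)^\vee\big)^0.\]
Together with Lemma \ref{lem:local}(b), this yields $\Theta(V,U)\lesssim\Theta(W_-,W_+)$.

Now let $N=W_+/W_-$. By admissibility and Lemma \ref{lem:geom}(b), it has a composition series whose factors carry the unramified conditions at all regular vertical primes. So the middle factor of \eqref{eq:gain} is at most $C^{1+\nirr+n_0}h$. If every horizontal type induces the unramified conditions on $N$, this factor is at most $C^{1+\nirr}h$. Otherwise $k(N)\ge n_\tau$ for some horizontal $\tau$. In both cases \eqref{eq:gain} and \eqref{eq:wash2} give $\Theta(W_-,W_+)\lesssim h\Tg$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:AV}]
Given $(V,U)$, take $T_1=T_2=V+(T\cap U)$. Then $T_1/V$ is a quotient of $T\cap U$, and $U/T_1$ embeds in $M/(T+V)$, so both are constant. Consider a vertical divisor. By $(\alpha)$, the module $T$ lies in the divisible part of $\mathcal D_0^I$. Hence $T_1/V$ lies in that of $\mathcal D_V^I$, and $\Phi_V\to\Phi_{T_1}$ is injective. The composite
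\[\mathcal D_U^I\to H^1(I,U/T_1)\hookrightarrow H^1(I,M/(T+V))\]
factors through $\mathcal D_M^I\to H^1(I,M/T)$, which vanishes by $(\beta)$. So $\Phi_{T_1}\to\Phi_U$ is surjective, and $M$ is admissible.

The composition factors of $M$ are constant, so $h$ is bounded and $\#\Sel M_b\lesssim\Tg(b)$. The weight $g=1$ gives the second inequality in \eqref{eq:conj}. For the first, use
\[(\#\Sel M_b)^\kappa\le\sum_W\big(\#\Sel M_b/\Tg(b)\big)^\kappa\,\T(W_b)^\kappa.\]
Let $g_W$ be the geometric weight equal to $\T_p(W_b)^\kappa$ at regular primes, and to the $\kappa$-th power of a fixed positive lower bound for $\T_p$ at irregular primes. It has size $e^{C\kappa}$, and $C^{-\kappa}g_W\le\T(W_b)^\kappa\le C^{\kappa(1+\nirr)}g_W$. Apply the relation $C^{\nirr}\#\Sel M_b\lesssim\Tg(b)$ with this weight and the exponent $C(\kappa+1)$, and then use H\"older's inequality.
\end{proof}

\section{Examples}\label{s:ex}
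\subsection{Elliptic curves}
Let $E/K$ be an elliptic curve with a constant subgroup $T$ of prime order $\ell$, and suppose that $E[\ell]$ is invariant under a flow. The Weil pairing shows that $E[\ell]/T$ is constant. Theorem \ref{thm:AV} applies if, at each vertical divisor, $E$ and $E/T$ have reduction types $\mathrm I_\nu$ and $\mathrm I_{\ell\nu}$ for some $\nu\ge0$. Then \eqref{eq:beta} gives the order of every moment of $\#\Sel_\ell E_b$.

\begin{example}\label{ex:ell}
Let $P\in\Z[u]$ be irreducible of any positive degree, with $P-1$ not a square in $\Q[u]$. Over $\Q(u,t)$ take
\[E:\ y^2=x\Big(x^2-2(t^2+P-1)x+\big((t+1)^2-P\big)\big((t-1)^2-P\big)\Big),\qquad T=\langle(0,0)\rangle.\]
The quadratic factor has discriminant $16t^2P$, so $E[2]$ is invariant under translation in $t$. The only vertical divisor is $P=0$, where the reduction types of $E$ and $E/T$ are $(\mathrm I_1,\mathrm I_2)$. They are $(\mathrm I_2,\mathrm I_4)$, nonsplit, at $t=0$, and $(\mathrm I_2,\mathrm I_1)$ at the other two divisors. So the average of $(\#\Sel_2E_b)^\kappa$ is $\asymp(\log H)^\beta$ with
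\[\beta=\max\big(0,\ \tfrac32(2^\kappa-1)+2(2^{-\kappa}-1)\big).\]
This vanishes for $2^\kappa\le\frac43$, so the average rank is bounded. The average size of $\Sel_2E_b$ is $\asymp(\log H)^{1/2}$, whereas the two isogeny Selmer groups give only the upper bound $(\log H)^{5/4}$.
\end{example}

\subsection{Application to hyperelliptic Jacobians}
\begin{proof}[Proof of Theorem \ref{thm:hyp}]
After replacing $H$ by a power, the height has the form used in the introduction. The module $M=J[2]$ consists of the even sets of Weierstrass points modulo complements, and the Weil pairing is the parity of the intersection. The flow $f_i(x)\mapsto f_i(x+it)$ translates the roots, so $M$ is invariant. The vertical divisors are the discriminants of the $f_i$, and the horizontal divisors are their pairwise resultants.

At each divisor two roots collide; let $v\in M$ be the set they form. The reduction has one node, of thickness $\nu=1$ at a discriminant and $\nu=2$ at a resultant. The $2$-torsion of its torus is $\langle v\rangle$, and that of its identity component is $v^\perp$. In the uniformization of $J$, the isogeny $J\to J/W$ has degree $\#(W\cap\langle v\rangle)$ on the torus and index $[W:W\cap v^\perp]$ on the period lattice. Hence
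\begin{equation}\label{eq:hyp}
\#\Phi_W=\begin{cases}2\nu&\text{if }v\in W\cap W^\perp,\\ \nu/2&\text{if }v\notin W\cup W^\perp,\\ \nu&\text{otherwise.}\end{cases}
\end{equation}
Moreover, $\Phi_W\to\Phi_{W'}$ is bijective if $v\in W\subseteq W'\subseteq v^\perp$.

Call the divisor \emph{positive} for $W$ in the first case of \eqref{eq:hyp}, and \emph{negative} in the second. At a positive divisor, $v$ is orthogonal to all its conjugates. So $v$ is either the root set of a quadratic factor or consists of the roots of two linear factors.

(a) Let $T$ be spanned by the root sets of the quadratic factors. Then $T\subseteq T^\perp$, and $T$ and $M/T^\perp$ are constant. Given $(V,U)$, put $T_1=V+(T\cap U)$ and $T_2=V+(T^\perp\cap U)$. At a vertical divisor, every $\Phi_W$ has order $1$ or $2$. If one with $V\subseteq W\subseteq U$ has order $2$, then $v\in T\cap U$ and $V\subseteq v^\perp$, so $v\in T_1\subseteq T_2\subseteq v^\perp$. It follows that $M$ is admissible.

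The nontrivial composition factors of $M$ are the $J_i[2]$ with $d_i\ge3$, where $J_i$ is the Jacobian of $y^2=f_i(x)$. The Selmer conditions for $J_i[2]$ are the unramified ones at odd $p$ with $p^2\nmid\operatorname{disc}f_i$, since the component group is trivial there. Thus $h\le C^{1+\nirr}\prod_i\#\Sel_2J_i$, and Proposition \ref{prop:adm} gives
\[\#\Sel_2J\lesssim\Tg\prod_{d_i\ge3}\#\Sel_2J_i.\]
For monic integral polynomials of degree $d\ge3$ and trace zero, ordered by height, the average size of the $2$-Selmer group is bounded. This is proved in \cite{BS,BH,BG,SW}; see \cite[Theorem 1.3]{Laga} for a uniform statement. The trace condition can be removed by replacing each root $\alpha$ of $f_i$ by $d_i^2\alpha+d_ic_{i1}$. This preserves the curve, multiplies the height by $O(1)$, and has fibres of size $O(H)$ in the normalization of the theorem. The $f_i$ vary independently, so $\prod_i\#\Sel_2J_i$ has bounded average. H\"older's inequality now bounds the moments of $\#\Sel_2J/\Tg$ of order $\kappa<1$. If every $d_i\le2$, the product is empty, and we finish as in the proof of Theorem \ref{thm:AV}.

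(b) Fix $W$. Suppose that its positive divisors come from $a$ quadratic factors and $a'$ pairs of linear factors. These pairs are disjoint, as $W\cap W^\perp$ is isotropic, so $k=a+2a'$ factors are involved. Consider a resultant that involves one of these factors and is not itself positive. Its vector $v$ pairs nontrivially with $W\cap W^\perp$, so it is negative. By \eqref{eq:tam} and \eqref{eq:hyp}, the ratio $\T_p(W)$ is at most $2$ on positive divisors, $\frac12$ on negative ones, and $1$ on the rest. Hence
\begin{equation}\label{eq:hypbeta}
\beta(W,\kappa)\le(1-2^{-\kappa})\Big((a+a')2^\kappa+a'-\tfrac12k(2s-1-k)\Big).
\end{equation}
The last bracket vanishes if $k=0$. Otherwise its value at $\kappa=0$ is $\frac12k(k+3-2s)$. Since $k\le s$ and $\sum d_i\ge5$, this is negative except for the types $(2,d)$ and $(2,2,2)$. For all other types, \eqref{eq:beta} shows that $\Tg^\kappa$ has bounded average for small $\kappa>0$. By the proof of (a) and Cauchy--Schwarz, so does $(\#\Sel_2J)^\kappa$. For the two excluded types, $\beta(T,\kappa)$ is a positive multiple of $2^\kappa+2^{-\kappa}-2$, so every positive moment is unbounded.

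(c) Here $s=g+1$, $a'=0$ and $0\le k\le g$. The right side of \eqref{eq:hypbeta} is convex in $k$, and equality holds for $W=0$ and for $W=T$, where $k=g$. Now apply \eqref{eq:conj} and \eqref{eq:beta}, noting that our proof of \eqref{eq:conj} gives it with $\Tg$ in place of $\Tb$.
\end{proof}

\subsection{A family with doubly exponential moments}
\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Given a positive integer $n$, decorate $\F_2$ as follows. At $p\mid n$ with $p\equiv1\bmod8$, take all of $H^1(G_p,\F_2)$. At the other odd $p\mid n$, and at $2$ and $\infty$, take $0$. Elsewhere take the unramified conditions. Let $a(n)$ and $b(n)$ count the odd prime factors of the first and second kind. If $a(n)\le b(n)$, then $\Tb=1$. We will perturb the uniform measure on $[1,N]$, where $N=2^j$, using the standard construction of limited independence from linear codes \cite{ABI}.

By the Gilbert--Varshamov bound, for $k\ge k_0$ there is a subspace $\mathcal C\subseteq\F_2^{2k}$ of dimension $k$ whose nonzero vectors have weight greater than $k/5$. A \emph{$k$-cell} consists of distinct intervals $I_1,\dots,I_{2k}\subseteq[N^{1/(16k)},N^{1/(8k)}]$ of the form $(2^l,2^{l+1}]$, together with a positive integer $m\le N/\prod_i(2|I_i|)$. The \emph{signature} of a prime $p\equiv1\bmod8$ not dividing $m$ is the vector in $\F_2^{b(m)}$ of its Legendre symbols modulo the prime factors of $m$ of the second kind. Call the cell \emph{usable} if $b(m)\ge a(m)+2k$ and each signature is taken by at least $2^{-b(m)}|I_i|/j$ primes in each $I_i$.

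For fixed $k$ and $N\to\infty$, a proportion $1-o(1)$ of the $m$ give usable cells, uniformly in the intervals. Indeed, by the Tur\'an--Kubilius inequality, almost all $m$ satisfy the first condition and have $2^{b(m)}\le\log N$. The second condition then follows if all nontrivial quadratic characters of conductor dividing $8m$ have sum $O(|I_i|(\log N)^{-3})$ over the primes of each $I_i$. For conductors up to $\log N$, this is the Siegel--Walfisz theorem. For larger conductors it follows from Theorem \ref{thm:LOS} with $\epsilon=\frac14$, since the exceptional conductors above $\log N$ have reciprocal sum $o(1)$.

A usable cell carries two probability measures $\alpha$ and $\alpha'$ on the integers $n=mp_1\cdots p_{2k}$. For $\alpha$, choose the $2k$ signatures uniformly and independently, and then choose each $p_i\in I_i$ uniformly among the primes with its signature. For $\alpha'$, do the same, but choose the tuple of signatures uniformly in $\mathcal C^\perp\otimes\F_2^{b(m)}$. Any set of at most $k/5$ of the $p_i$ has the same joint law under both measures. A squarefree $Q\le N^{1/80}$ has prime factors in at most $k/5$ of the intervals, so
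\begin{equation}\label{eq:same}
\alpha(Q\mid n)=\alpha'(Q\mid n).
\end{equation}
On the support of $\alpha'$, each product $\prod p_i^{c_i}$ with $c\in\mathcal C$ is a Selmer class. There we have $\#\Sel\ge2^k$ and $\Tb=1$.

Give the cell the weight $w=N^{-1}2^{-k}(16k)^{-2k}\prod_i(|I_i|/j)$. We have $\alpha(\{n\})\le\prod_i(j/|I_i|)$, and each $n\le N$ arises from at most $(16k)^{2k}$ of the $k$-cells. So $\sum w\alpha$, taken over all usable cells with $k\ge k_0$, is at most the uniform measure. Therefore
\[\PP_N=\text{uniform}+\sum w(\alpha'-\alpha)\]
is a probability measure with rational values, and $\PP_N\ge\sum w\alpha'$. For fixed $k$, the usable $k$-cells have total weight tending to $2^{-k}(16k)^{-2k}(32k)^{-2k}$, which is at least $(32k)^{-4k}$.

Realize $\PP_{2^j}$ by a finite multiset $Y_j$, chosen so that $\#Y_j\ge2^j\sum_{i<j}\#Y_i$. Give its members height $2^{j+1}$, and let $X$ be the disjoint union of the $Y_j$. By \eqref{eq:same} and inclusion--exclusion, condition (1) of \cite[Definition 2.6]{KS} holds for small $c$, each odd prime being bad with probability $1/p$. Conditions (2) and (3) of that definition follow, the latter from Mertens' theorem in progressions.

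The lower limit in the theorem is thus at least $2^{k\kappa}(32k)^{-4k}$ for every $k\ge k_0$. For $k=\lfloor2^{\kappa/4-6}\rfloor$ this is at least $16^k$, which proves the theorem.
\end{proof}

\end{document}
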